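\documentclass[aps,prx,10pt,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{Anomalous heat flow and contextuality in any dimension and at any time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two correlated systems, each locally thermal, can pass heat from the colder to the hotter. Comar \emph{et al.} showed that this anomaly violates a noncontextuality inequality before a critical time, for two qubits and for two qudits coupled by a partial SWAP. We remove the restrictions on the dimension, on the form of the interaction and on the time. We first prove that every bounded Hamiltonian obeys an exact operational equivalence, in which the only auxiliary operations are the same evolution run for random positive or negative durations. It follows that in a noncontextual model a system loses at most a fraction $\sin^2(\Delta t/2)$ of its mean energy, where $\Delta$ is the spectral width of the interaction, and that this fraction is optimal. A chained form of the inequality is violated by every anomalous heat flow, however late it occurs. We then determine what a single preparation can certify. A noncontextual model exists exactly when coherence never contributes to the heat, and we characterize the interactions for which every anomaly rules out such a model. The tests tolerate arbitrary errors up to a dimension-independent threshold whose scaling is optimal. For the parameters of the experiment of Micadei \emph{et al.}, the single-preparation window grows from $0.185$~ms to $1.39$~ms.
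\end{abstract}

\maketitle

\section{Introduction}

When two uncorrelated thermal systems exchange energy in isolation, the colder one cannot lose energy on average. Correlations lift this restriction. They can be spent to drive an \emph{anomalous} flow from cold to hot~\cite{Lloyd,Partovi,Jennings}, an effect that has been observed with nuclear spins~\cite{Micadei}. Classical correlations can also drive such a flow~\cite{Jevtic}, so it is natural to ask when an anomaly has no classical explanation.

Comar, Cius, Santos, Wagner and Amaral~\cite{Comar} addressed this question using generalized noncontextuality~\cite{Spekkens} as the standard of classicality. For two qubits with an energy-conserving interaction, they proved that an anomaly occurring before a critical time $\tau_c$ violates a noncontextuality inequality. They obtained the same conclusion for a partial SWAP of two qudits, and left general interactions and experimental imperfections open.

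Their argument builds on Lostaglio's work on linear response~\cite{Lostaglio}. It needs an operational equivalence called \emph{stochastic reversibility}: a random choice between the evolution and a second transformation must be indistinguishable from doing nothing, except with a small probability. In both works the quantum examples take the second transformation to be the inverse evolution. This choice works only for unitaries with at most two eigenvalues (Sec.~\ref{sec:sr}), and Ref.~\cite{Comar} reaches two qubits by splitting the evolution into two such factors.

In this work we show that stochastic reversibility holds for \emph{every} bounded Hamiltonian, once the second transformation is allowed to have a random duration. This has three consequences.

First, anomalous heat flow implies contextuality in every dimension, for every bounded energy-conserving interaction and at every time (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). One preparation suffices at short times if the initial heat current is nonzero. In general we use a finite number of preparations taken along the trajectory.

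Second, the single-preparation setting of Ref.~\cite{Comar} can be solved exactly in finite dimension. With all energy-conserving unitaries available, a noncontextual model exists if and only if the heat always equals its two-point-measurement value (Theorem~\ref{thm:iff}). We give a necessary and sufficient condition on the interaction for every anomaly to exclude such a model (Theorem~\ref{thm:class}). The condition holds for both families of Ref.~\cite{Comar} and for XX spin chains of any length. It fails for a qubit and a qutrit, so the additional preparations in our general result are needed.

Third, the tests survive arbitrary errors in the transformations, up to a threshold that is quadratic in the heat current (Theorem~\ref{thm:noise}). The quadratic scaling cannot be improved (Proposition~\ref{prop:noise}).

Several other results are related to ours. Levy and Lostaglio~\cite{Levy} derived heat inequalities that witness negativity of the Margenau--Hill quasiprobability, and applied them to the data of Ref.~\cite{Micadei}. Hovhannisyan and Imparato~\cite{Hovhannisyan} connected quantum currents to contextuality through weak measurements. Such negativity implies contextuality of an experiment that contains a weak pointer~\cite{Pusey,Kunjwal}. No pointer appears here, and the quantity we bound is the heat itself. Lostaglio noted that stochastic reversibility suggests a Zeno effect in noncontextual models~\cite{Lostaglio}, which is the idea behind our chained inequality. The structure theorem of Ref.~\cite{Structure} also excludes continuous reversible dynamics, but it concerns models of whole finite-dimensional theories that respect composition, and gives no inequality on heat. Finally, Refs.~\cite{Schmid,Yianni} give general methods for analyzing a specified prepare-transform-measure scenario. Our contribution is one explicit family of scenarios that works for all systems.

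Section~\ref{sec:background} fixes the thermodynamic setting and the notion of noncontextuality. Section~\ref{sec:results} states and discusses the results, and Sec.~\ref{sec:outlook} lists what remains open. The proofs are in the appendices.

\section{Background}\label{sec:background}

\subsection{Heat in an energy-conserving interaction}

Systems $A$ and $B$ have Hamiltonians $H_A$ and $H_B$ with discrete spectra and ground energy zero. We set $H_0=H_A+H_B$ and $\hbar=k_B=1$, and call an operator \emph{energy conserving} if it commutes with $H_0$. The interaction $H_I$ is bounded and energy conserving. We let $\Delta>0$ be its spectral width, the distance between the extremes of its spectrum, or any upper bound on that width. In the interaction picture the evolution is
\begin{equation}
\cU_t(\rho)=e^{-itH_I}\rho\,e^{itH_I},
\end{equation}
and the heat received by $A$ is
\begin{equation}
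Q(t)=\Tr\big[H_A\big(\cU_t(\rho)-\rho\big)\big].
\end{equation}
The \emph{initial current} is $j=Q'(0)$. We use two energy scales,
\begin{equation}
E_A=\Tr[\rho H_A],\qquad W=\min\{\|H_A\|,\Tr[\rho H_0]\}.
\end{equation}
The systems may be infinite dimensional, provided that $\Tr[\rho H_0]<\infty$. By energy conservation, the mean energy of $A$ never exceeds $W$.

\subsection{Classical and coherent contributions}

A state is \emph{locally thermal} if its marginals are Gibbs states $\gamma_A,\gamma_B$, at inverse temperatures $\beta_A,\beta_B$. When we speak of anomalies, $A$ is the colder system. For the product state $\gamma_A\otimes\gamma_B$, every energy-conserving unitary obeys the Clausius inequality $Q\ge0$~\cite{Partovi,Jennings}. A heat flow is \emph{anomalous} if $Q<0$.

Let $\Pi_a$ project onto the eigenspace of $H_A$ with energy $a$, and let $\cD(X)=\sum_a\Pi_aX\Pi_a$. Write $Q_U(\rho)$ for the heat produced by an energy-conserving unitary $U$. If the energy of $A$ is measured before $U$ acts, one obtains the two-point-measurement heat
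\begin{equation}\label{eq:Y}
\begin{split}
Q^{\rm TPM}_U(\rho)&=Q_U(\cD(\rho))=\Tr[\rho\,Y_U],\\
Y_U&=\cD(U^\dagger H_AU)-H_A .
\end{split}
\end{equation}
We call $Q_U-Q_U^{\rm TPM}$ the \emph{coherent heat}. Classical correlations between the local energies affect only $Q_U^{\rm TPM}$.

\subsection{Noncontextual models}

A \emph{scenario} consists of preparations $P$, transformations $T$ and one measurement. An ontological model for it has a measurable space of states $\lambda$, probability measures $\mu_P$, Markov kernels $\Gamma_T$ and response functions $\xi_k$, such that
\begin{equation}
p(k|T,P)=\iint\xi_k(\lambda')\,\Gamma_T(d\lambda'|\lambda)\,\mu_P(d\lambda).
\end{equation}
A random choice of transformations is represented by the corresponding mixture of kernels. The idle transformation $T_{\id}$ is represented by the identity kernel, as in Refs.~\cite{Lostaglio,Comar,Schmid}.

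Two transformations are operationally equivalent, $T_1\simeq T_2$, if no experiment distinguishes them. In quantum theory this means that they are the same channel. The model is \emph{noncontextual} if $T_1\simeq T_2$ implies $\Gamma_{T_1}=\Gamma_{T_2}$. Our inequalities assume nothing more. The models we construct have one preparation and one projective measurement, so preparation and measurement noncontextuality put no further constraint on them. As in Ref.~\cite{Schmid}, we do not require kernels to compose.

Stochastic reversibility is the equivalence
\begin{equation}\label{eq:SR}
\alpha T+(1-\alpha)T^*\simeq(1-p)T_{\id}+p\,T',
\end{equation}
with $0<\alpha\le1$ and $0\le p\le1$. For an observable with values in $[0,a_{\max}]$, Ref.~\cite{Comar} confines the change of the mean under $T$ to the interval $[-a_{\max}p/\alpha^2,\,a_{\max}p/\alpha]$ in any noncontextual model. The case $\alpha=1/2$ is due to Ref.~\cite{Lostaglio}.

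\section{Results}\label{sec:results}

We begin with a sharper form of this bound, which does not assume quantum theory. Fix a preparation and a measurement with countably many outcomes, assigned values $a_k\ge0$. Let $\av{\cA}_T$ be the mean value after the transformation $T$.

\begin{theorem}\label{thm:ineq}
Suppose that Eq.~\eqref{eq:SR} holds and that the means below are finite. With $\kappa=p/\alpha$, every noncontextual model satisfies
\begin{equation}\label{eq:ineq}
-\kappa\,\av{\cA}_{\id}\;\le\;\av{\cA}_T-\av{\cA}_{\id}\;\le\;\kappa\,\av{\cA}_{T'} .
\end{equation}
\end{theorem}

The proof, in Appendix~\ref{app:ineq}, refines the technique of Refs.~\cite{Kunjwal,Lostaglio}. It removes a factor $1/\alpha$ from the lower bound and replaces $a_{\max}$ by measured means, so that unbounded observables are covered. From now on the measurement is that of $H_A$.

\subsection{Stochastic reversibility for every bounded Hamiltonian}\label{sec:sr}

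Suppose that $T$ is a unitary $U$ in finite dimension, that $T^*$ is its inverse, and that $p<1$. The range of the Choi matrix of the left side of Eq.~\eqref{eq:SR} must then contain the identity operator. Hence $\one=c_1U+c_2U^\dagger$, and $U$ has at most two eigenvalues. A general interaction therefore needs a different $T^*$.

\begin{theorem}\label{thm:sr}
Let $H_I$ be any bounded self-adjoint operator of spectral width at most $\Delta$. For $0<t,s<\pi/\Delta$, put $x=\Delta t$, $y=\Delta s$ and
\begin{equation}
b_n=\frac{(x+y)\sin x}{|(n\pi-x)(n\pi+y)|},\qquad n\in\mathbb{Z}.
\end{equation}
Then
\begin{multline}\label{eq:identity}
\cU_t+\frac{\sin x}{\sin y}\,\cU_{-s}+\sum_{n\ \mathrm{even},\,n\ne0}b_n\,\cU_{n\pi/\Delta}\\
=b_0\,\id+\sum_{n\ \mathrm{odd}}b_n\,\cU_{n\pi/\Delta}.
\end{multline}
Consequently $T=\cU_t$ satisfies Eq.~\eqref{eq:SR}, with $T^*$ and $T'$ mixtures of evolutions under $H_I$, with $\alpha=1/(b_0+\kappa)$, and with
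\begin{equation}\label{eq:kappa}
\kappa=\frac p\alpha=\sin^2\frac x2+\frac12\sin x\,\tan\frac y2 .
\end{equation}
\end{theorem}

We prove this in Appendix~\ref{app:sr}. The weights depend on $H_I$ only through $\Delta$, so neither its spectrum nor its eigenvectors need to be known. The choice $s=t$ gives $\kappa=2\sin^2(\Delta t/2)$, and $\kappa$ decreases to $\sin^2(\Delta t/2)$ as $s\to0$. Energy conservation is not used. Theorems~\ref{thm:ineq} and~\ref{thm:sr} therefore also extend the linear-response argument of Ref.~\cite{Lostaglio} to every bounded generator.

Equation~\eqref{eq:identity} is an interpolation formula for band-limited functions, of a classical type~\cite{Boas}. Related formulas appear in shift rules for quantum gradients~\cite{Theis,Banchi} and in the interpolation of rotation angles~\cite{Koczor}. What matters here is the pattern of signs. Apart from the idle term, the right side carries a total weight of only second order in $t$ and $s$.

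\subsection{Heat flow without a critical time}

We call the \emph{$(t,s)$ test} the scenario with the preparation $\rho$, the four transformations $\cU_t,T^*,T',T_{\id}$ of Theorem~\ref{thm:sr}, and the energy measurement. The \emph{$N$-step test} uses the transformations of the $(t/N,t/N)$ test with the $N$ preparations $\cU_{mt/N}(\rho)$, $m=0,\dots,N-1$.

\begin{theorem}\label{thm:main}
Let $H_I$ be bounded and energy conserving, and let $\rho$ be any state of finite mean energy.
\begin{enumerate}
\item[(a)] Every noncontextual model of the $(t,s)$ test obeys
\begin{equation}\label{eq:single}
-\kappa E_A\le Q(t)\le\kappa W,
\end{equation}
with $\kappa$ as in Eq.~\eqref{eq:kappa}. If these tests have noncontextual models for arbitrarily small $s$, then
\begin{equation}\label{eq:speed}
-E_A\sin^2\frac{\Delta t}{2}\le Q(t)\le W\sin^2\frac{\Delta t}{2}.
\end{equation}
\item[(b)] If $j\neq0$, quantum theory violates Eq.~\eqref{eq:single} with $s=t$ whenever
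\begin{equation}\label{eq:tau}
0<t<\tau_*=\frac{4|j|}{3W\Delta^2}.
\end{equation}
\item[(c)] For any $t>0$ and $N>\Delta t/\pi$, every noncontextual model of the $N$-step test obeys
\begin{equation}\label{eq:chain}
|Q(t)|\le2NW\sin^2\frac{\Delta t}{2N}.
\end{equation}
If $Q(t)\ne0$, quantum theory violates this for every $N>W\Delta^2t^2/(2|Q(t)|)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. No constant depends on the dimension, and the systems may be oscillators as long as $H_I$ is bounded.

Both sides of Eq.~\eqref{eq:speed} are optimal. Take two resonant qubits with $H_I$ equal to $g$ times the SWAP, so that $\Delta=2g$. The states $|10\rangle$ and $|01\rangle$ attain the lower and the upper bound at every $t$, and each has a noncontextual model by Theorem~\ref{thm:iff} below.

Specializing to locally thermal states gives our main conclusion.

\begin{corollary}\label{cor:main}
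For two locally thermal systems of any dimension, coupled by any bounded energy-conserving interaction, an anomalous heat flow at any time $t$ violates the noncontextuality inequality~\eqref{eq:chain} for all sufficiently large $N$. If the initial current is anomalous, a single preparation gives a violation throughout $0<t<\tau_*$.
\end{corollary}

The second statement contains the qualitative conclusion of Ref.~\cite{Comar}, because for the systems treated there an anomaly requires $j\ne0$. The first statement has no critical time. It should be read with care, however, since Eq.~\eqref{eq:chain} is violated by normal heat flow as well. Along any trajectory that transports heat there is a moment at which the current is nonzero, and the $N$-step test detects it. To learn about the correlations in the \emph{initial} state, one must keep the preparation fixed.

\subsection{What a single preparation certifies}

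From here on the systems are finite dimensional. Let $\mathcal S(\rho)$ be the scenario with the single preparation $\rho$, the energy measurement, and all energy-conserving unitaries together with their mixtures. Let $\bar\rho=\sum_EP_E\rho P_E$, where the $P_E$ are the spectral projectors of $H_0$.

\begin{theorem}\label{thm:iff}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\mathcal S(\rho)$ has a noncontextual model;
\item[(ii)] $Q_U(\rho)=Q_U^{\rm TPM}(\rho)$ for every energy-conserving unitary $U$;
\item[(iii)] $[\bar\rho,H_A]=0$.
\end{enumerate}
Moreover, for each energy-conserving $U$, the operator
\begin{equation}\label{eq:K}
K_U=\sum_{a\ne b}\frac{\Pi_a\,U^\dagger H_AU\,\Pi_b}{i(b-a)}
\end{equation}
is an energy-conserving Hamiltonian whose initial current equals the coherent heat of $U$, in every state.
\end{theorem}

The proof is in Appendix~\ref{app:iff}. The last statement makes the test explicit. However long the process $U$ lasts, a nonzero coherent heat leads to a violation in the short-time test for $K_U$, which has four transformations and does not depend on the state.

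In this scenario, then, the anomalies with a noncontextual explanation are exactly those of states satisfying (iii). The next result says which interactions allow such anomalies.

\begin{theorem}\label{thm:class}
For an energy-conserving unitary $U$, the following are equivalent:
\begin{enumerate}
\item[(i)] the operator $Y_U$ of Eq.~\eqref{eq:Y} is \emph{additive}, that is, $Y_U=F_A\otimes\one+\one\otimes F_B$ for some $F_A,F_B$;
\item[(ii)] at all finite temperatures $\beta_A>\beta_B>0$, every locally thermal $\rho$ with $Q_U(\rho)<0$ leaves $\mathcal S(\rho)$ without a noncontextual model.
\end{enumerate}
\end{theorem}

We prove this in Appendix~\ref{app:class}. It explains why the two families of Ref.~\cite{Comar} behave alike, and it supplies new ones.

\subsubsection{Interactions for which every anomaly is contextual}

For two resonant qubits, $Y_U=|\langle10|U|01\rangle|^2(H_B-H_A)$ for every energy-conserving $U$. This restates the fact that a two-qubit anomaly needs coherence~\cite{Levy}. For a partial SWAP through an angle $gt$ between identical qudits, $Y_U=\sin^2(gt)(H_B-H_A)$.

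For a many-body example, cut an open spin-$1/2$ chain into a left block $A$ and a right block $B$. Let $H_A$ and $H_B$ equal $\omega$ times the number of excitations in each block, and let $H_I$ consist of arbitrary nearest-neighbor XX couplings. In Jordan--Wigner fermions, $U^\dagger H_AU=\sum_{kl}M_{kl}c_k^\dagger c_l$. The map $\cD$ deletes the terms with one index in each block. Each remaining term acts on a single block, so $Y_U$ is additive at all times.

\subsubsection{A qubit and a qutrit}

Let $H_A=\omega\,\mathrm{diag}(0,1)$ and $H_B=\omega\,\mathrm{diag}(0,1,2)$. An energy-conserving $U$ exchanges $|0,1\rangle$ and $|1,0\rangle$ with some probability $r_1$, and $|0,2\rangle$ and $|1,1\rangle$ with some probability $r_2$. The differences $\langle0,n|Y_U|0,n\rangle-\langle1,n|Y_U|1,n\rangle$ for $n=0,1,2$ are $\omega r_1$, $\omega(r_1+r_2)$ and $\omega r_2$. Additivity requires them to coincide. It therefore fails for \emph{every} $U$ that can transfer heat.

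For an explicit case, take $e^{-\beta_A\omega}=1/2$, $e^{-\beta_B\omega}=2/3$ and $H_I=g(\kb{0,1}{1,0}+\mathrm{h.c.})$. The diagonal state with populations
\begin{equation}
(p_{mn})=\frac1{57}\begin{pmatrix}26&0&12\\1&18&0\end{pmatrix}
\end{equation}
is locally thermal and gives $Q(t)=-(\omega/57)\sin^2(gt)$. The flow is anomalous from the start, yet $\mathcal S(\rho)$ has a noncontextual model. Hence the single-preparation statement of Ref.~\cite{Comar} does not extend to all systems, for any critical time. Corollary~\ref{cor:main} still applies to this example, through the $N$-step test.

\subsection{Imperfect transformations}

We measure the distance between channels by half the diamond norm, and write $R=\|H_A\|$.

\begin{theorem}\label{thm:noise}
Let $s=t\le\pi/(2\Delta)$. Suppose that $\cU_t$, $T^*$ and $T'$ are each replaced by a channel within distance $\delta$ of it, and let $\tilde Q$ be the resulting heat. There are two channels $\cN_\pm$ such that every noncontextual model of the test, enlarged by $\cN_\pm$, obeys
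\begin{equation}\label{eq:noisy}
-(\kappa+4\delta)E_A\le\tilde Q\le(\kappa+4\delta)R .
\end{equation}
This is violated at $t=2|j|/(3R\Delta^2)$ whenever
\begin{equation}\label{eq:threshold}
\delta<\frac1{15}\Big(\frac{j}{R\Delta}\Big)^2 .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:noise}. The channels $\cN_\pm$ restore an exact equivalence. The model must represent them, but their statistics do not enter Eq.~\eqref{eq:noisy}. Truncating the sums in Eq.~\eqref{eq:identity} is one of the errors covered. For heat accumulated over a finite time $t$, the mean value theorem gives an intermediate state whose current is $Q(t)/t$, and Eq.~\eqref{eq:threshold} applies to that state.

Now let $\cN$ be the completely depolarizing channel, and replace each unitary channel $\cU$ by $(1-\delta)\cU+\delta\cN$, keeping $T_{\id}$ exact. In this case Eq.~\eqref{eq:noisy} needs no auxiliary channel other than $\cN$ (Appendix~\ref{app:noise}), and there is a converse.

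\begin{proposition}\label{prop:noise}
Let $\cD(\rho)$ have smallest eigenvalue $\nu>0$, and put $\chi=\rho-\cD(\rho)$. If
\begin{equation}
\delta\ge\frac{d_A\Tr\chi^2}{4d_B\,\nu^2},
\end{equation}
where $d_A,d_B$ are the local dimensions, then the scenario with the preparation $\rho$, the energy measurement, $T_{\id}$, $\cN$, all depolarized unitaries and their mixtures has a noncontextual model.
\end{proposition}

If $\chi$ is scaled by a factor $\eta\le1$, then $j$ scales by $\eta$ while $\nu$ is unchanged. The noise that the test tolerates and the noise that permits a noncontextual model are thus both proportional to $\eta^2$.

\subsection{Application to the NMR experiment}

We take the parameters of Ref.~\cite{Micadei} as quoted in Ref.~\cite{Comar}. The gap is $\omega=4.135$~peV, the temperatures are $3.66$~peV and $4.3$~peV, and the coherence between $|01\rangle$ and $|10\rangle$ has modulus $0.19$. The exchange interaction has eigenvalues $0,0,\pm g$, with $g=\pi\times215.1~\mathrm{s}^{-1}$, so $\Delta=2g$. The excited populations of the cold and hot qubits are $p_c\approx0.2442$ and $p_h\approx0.2766$. The cold qubit loses the heat
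\begin{equation}
-Q(t)=\omega\big[0.19\sin(2gt)-(p_h-p_c)\sin^2(gt)\big].
\end{equation}
This is positive until $2.20$~ms and is largest at $1.10$~ms. The critical time found in Ref.~\cite{Comar} is $0.185$~ms.

Here $E_A=p_c\,\omega$. Equation~\eqref{eq:single} with $s=t$ is violated when $\tan(gt)<0.38/(p_h+p_c)$, that is, until $0.93$~ms. Equation~\eqref{eq:speed} is violated when $\tan(gt)<0.38/p_h$, that is, until $1.39$~ms. The second window is $7.5$ times the earlier one and contains the peak of the anomaly. The $N$-step test covers the rest of the anomalous interval.

For $s=t$ the violation is largest at $t\approx0.47$~ms, where it is about $0.062\,\omega$. Errors of size $\delta$ lower the heat lost by at most $\delta\omega$ and raise the bound by $4\delta p_c\,\omega$. The violation therefore survives for $\delta\le0.03$.

Since $\cU_t$ has period $4\pi/\Delta$, the auxiliary transformations use only the durations $-s$, $0$, $\pm\pi/\Delta$ and $2\pi/\Delta$. Negative durations are obtained by conjugating with $\sigma_z$ on one qubit. All of these numbers are predictions from the formulas above. A test would also have to implement the auxiliary transformations and check the equivalence, which was not part of the experiment in Ref.~\cite{Micadei}.

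\section{Summary and outlook}\label{sec:outlook}

Every bounded Hamiltonian evolution is stochastically reversible using that same evolution alone. As a result, the link between anomalous heat flow and contextuality holds in every dimension, for every bounded energy-conserving interaction, and without a critical time. With a single preparation the link is exact: in finite dimension, noncontextual models exist precisely when there is no coherent heat. Whether every anomaly is contextual in that setting is decided by the additivity of one operator.

Three limitations remain. First, boundedness of the interaction cannot simply be dropped. Two oscillators in a correlated Gaussian state, coupled by a beam splitter, can have an anomalous initial current. If their energy is estimated by heterodyne detection, the whole experiment has a noncontextual model~\cite{Bartlett}. We have not treated unbounded interactions with photon counting. Second, our equivalence uses evolution in both time directions, and a version adapted to devices that only run forward would be useful. Third, Theorem~\ref{thm:noise} and Proposition~\ref{prop:noise} fix the scaling of the noise threshold but not its value. For a given finite experiment, that value could be sought with the linear program of Ref.~\cite{Schmid}.

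\begin{thebibliography}{99}
\bibitem{Lloyd} S. Lloyd, Phys. Rev. A \textbf{39}, 5378 (1989).
\bibitem{Partovi} M. H. Partovi, Phys. Rev. E \textbf{77}, 021110 (2008).
\bibitem{Jennings} D. Jennings and T. Rudolph, Phys. Rev. E \textbf{81}, 061130 (2010).
\bibitem{Micadei} K. Micadei \emph{et al.}, Nat. Commun. \textbf{10}, 2456 (2019).
\bibitem{Jevtic} S. Jevtic \emph{et al.}, Phys. Rev. E \textbf{92}, 042113 (2015).
\bibitem{Comar} N. E. Comar, D. Cius, L. F. Santos, R. Wagner, and B. Amaral, \emph{Contextuality in anomalous heat flow}, arXiv:2406.09715.
\bibitem{Spekkens} R. W. Spekkens, Phys. Rev. A \textbf{71}, 052108 (2005).
\bibitem{Lostaglio} M. Lostaglio, Phys. Rev. Lett. \textbf{125}, 230603 (2020).
\bibitem{Levy} A. Levy and M. Lostaglio, PRX Quantum \textbf{1}, 010309 (2020).
\bibitem{Hovhannisyan} K. V. Hovhannisyan and A. Imparato, New J. Phys. \textbf{21}, 052001 (2019).
\bibitem{Pusey} M. F. Pusey, Phys. Rev. Lett. \textbf{113}, 200401 (2014).
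\bibitem{Kunjwal} R. Kunjwal, M. Lostaglio, and M. F. Pusey, Phys. Rev. A \textbf{100}, 042116 (2019).
\bibitem{Structure} D. Schmid, J. H. Selby, M. F. Pusey, and R. W. Spekkens, Quantum \textbf{8}, 1283 (2024).
\bibitem{Schmid} D. Schmid, R. D. Baldij\~ao, J. H. Selby, A. B. Sainz, and R. W. Spekkens, arXiv:2407.09624.
\bibitem{Yianni} T. Yianni, N. Raess, and F. Shahandeh, arXiv:2607.26139.
\bibitem{Boas} R. P. Boas, \emph{Entire Functions} (Academic Press, New York, 1954), Chap.~11.
\bibitem{Theis} D. O. Theis, Quantum \textbf{7}, 1052 (2023).
\bibitem{Banchi} L. Banchi, D. Branford, and C. Waghela, arXiv:2510.05289.
\bibitem{Koczor} B. Koczor, J. J. L. Morton, and S. C. Benjamin, Phys. Rev. Lett. \textbf{132}, 130602 (2024).
\bibitem{Bartlett} S. D. Bartlett, T. Rudolph, and R. W. Spekkens, Phys. Rev. A \textbf{86}, 012103 (2012).
\bibitem{Regula} B. Regula, R. Takagi, and M. Gu, Quantum \textbf{5}, 522 (2021).
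\end{thebibliography}

\appendix
\onecolumngrid

\section{Proof of Theorem~\ref{thm:ineq}}\label{app:ineq}

Let $f(\lambda)=\sum_ka_k\xi_k(\lambda)\ge0$. This function is finite $\mu_P$-almost everywhere because $\av{\cA}_{\id}<\infty$. With $[z]_+=\max\{z,0\}$, define the gain and the loss of a transformation $S$ by
\begin{equation}
G(S)=\iint[f(\lambda')-f(\lambda)]_+\,\Gamma_S(d\lambda'|\lambda)\,\mu_P(d\lambda),\qquad
L(S)=\iint[f(\lambda)-f(\lambda')]_+\,\Gamma_S(d\lambda'|\lambda)\,\mu_P(d\lambda).
\end{equation}
Both are nonnegative and affine in the kernel, and both vanish on the identity kernel. Since $f\ge0$, we have $G(S)\le\av{\cA}_S$ and $L(S)\le\av{\cA}_{\id}$. Also $\av{\cA}_T-\av{\cA}_{\id}=G(T)-L(T)$.

Noncontextuality and Eq.~\eqref{eq:SR} give $\alpha\Gamma_T+(1-\alpha)\Gamma_{T^*}=(1-p)\Gamma_{T_{\id}}+p\,\Gamma_{T'}$. Hence
\begin{align}
\alpha G(T)&\le\alpha G(T)+(1-\alpha)G(T^*)=p\,G(T')\le p\,\av{\cA}_{T'},\\
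\alpha L(T)&\le\alpha L(T)+(1-\alpha)L(T^*)=p\,L(T')\le p\,\av{\cA}_{\id}.
\end{align}
Equation~\eqref{eq:ineq} follows from $-L(T)\le G(T)-L(T)\le G(T)$. \qed

\section{Proof of Theorem~\ref{thm:sr}}\label{app:sr}

Note that $0<x,y<\pi$. On $[-1,1]$ define
\begin{equation}
h(u)=e^{-ixu}+\frac{\sin x}{\sin y}\,e^{iyu}.
\end{equation}
Then $h(1)-h(-1)=-2i\sin x+2i\sin x=0$, so the $2$-periodic extension of $h$ is continuous. Its Fourier coefficients are
\begin{equation}
c_n=\frac12\int_{-1}^1h(u)\,e^{in\pi u}\,du
=\frac{\sin(n\pi-x)}{n\pi-x}+\frac{\sin x}{\sin y}\,\frac{\sin(n\pi+y)}{n\pi+y}
=\frac{(-1)^{n+1}(x+y)\sin x}{(n\pi-x)(n\pi+y)} .
\end{equation}
They are absolutely summable, so $h(u)=\sum_nc_ne^{-in\pi u}$ uniformly on $[-1,1]$. The product $(n\pi-x)(n\pi+y)$ is negative for $n=0$ and positive for every other $n$. Thus $c_n=b_n$ if $n$ is zero or odd, and $c_n=-b_n$ otherwise. Moving the negative terms to the left gives
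\begin{equation}\label{eq:scalar}
e^{-ixu}+\frac{\sin x}{\sin y}\,e^{iyu}+\sum_{n\ \mathrm{even},\,n\ne0}b_ne^{-in\pi u}
=b_0+\sum_{n\ \mathrm{odd}}b_ne^{-in\pi u},\qquad|u|\le1 .
\end{equation}

Add a constant to $H_I$ so that $\|H_I\|\le\Delta/2$, which does not change $\cU_t$. On the Hilbert space of Hilbert--Schmidt operators, $\mathcal L=[H_I,\,\cdot\,]/\Delta$ is self-adjoint with norm at most one, and $\cU_\tau=e^{-i\Delta\tau\mathcal L}$ for all real $\tau$. Substituting $\mathcal L$ for $u$ in Eq.~\eqref{eq:scalar} gives Eq.~\eqref{eq:identity} on Hilbert--Schmidt operators, and in particular on states. On states the sums also converge in trace norm, because $\sum_nb_n<\infty$.

The total weight of the odd terms is
\begin{equation}
\sum_{n\ \mathrm{odd}}b_n=\frac{h(0)-h(1)}2=\frac{1-\cos x}2+\frac{\sin x}{\sin y}\,\frac{1-\cos y}2=\sin^2\frac x2+\frac12\sin x\tan\frac y2=\kappa .
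\end{equation}
Setting $u=0$ in Eq.~\eqref{eq:scalar} shows that each side of Eq.~\eqref{eq:identity} has total weight $b_0+\kappa>1$. Let $T'$ be the normalized mixture of the odd terms, and let $T^*$ be the normalized mixture of all terms on the left other than $\cU_t$. Dividing by $b_0+\kappa$ gives Eq.~\eqref{eq:SR} with $\alpha=1/(b_0+\kappa)$ and $p=\alpha\kappa$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\emph{Part (a).} Combine Theorems~\ref{thm:ineq} and~\ref{thm:sr}. We have $\av{\cA}_{\id}=E_A$. We also have $\av{\cA}_{T'}\le W$, since $T'$ conserves the mean of $H_0$ and $H_A\le H_0$. This gives Eq.~\eqref{eq:single}, and letting $s\to0$ gives Eq.~\eqref{eq:speed}.

\emph{Bounds on the derivatives.} Both $H_A$ and $H_I$ commute with the spectral projectors $P_E$ of $H_0$. Hence $Q(t)$ is the sum of the heats $Q_E(t)$ of the blocks $\rho_E=P_E\rho P_E$. On the range of $P_E$ we have $0\le H_A\le w_E$, where $w_E=\min\{E,\|H_A\|\}$. There $\|H_A-w_E/2\|\le w_E/2$. Each time derivative inserts a commutator with $H_I$, and $\|[H_I,X]\|\le\Delta\|X\|$ for every $X$. So the $k$th derivative of $Q_E$, for $k\ge1$, is at most $\Delta^kw_E\Tr[\rho_E]/2$ in modulus. Since $\sum_Ew_E\Tr[\rho_E]\le W<\infty$, we may differentiate term by term, and at all times
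\begin{equation}\label{eq:deriv}
|Q'|\le\tfrac12W\Delta,\qquad|Q''|\le\tfrac12W\Delta^2 .
\end{equation}

\emph{Part (b).} The first bound gives $\Delta\tau_*\le2/3$, so the $(t,t)$ test is defined for $t<\tau_*$. The second bound and Taylor's theorem give $|Q(t)|\ge|j|t-W\Delta^2t^2/4$. For $s=t$, Eq.~\eqref{eq:single} and $E_A\le W$ imply $|Q(t)|\le2W\sin^2(\Delta t/2)\le W\Delta^2t^2/2$. The two estimates conflict when $|j|t>3W\Delta^2t^2/4$, which is Eq.~\eqref{eq:tau}.

\emph{Part (c).} Write $Q(t)=\sum_{m=0}^{N-1}[Q((m+1)t/N)-Q(mt/N)]$. The $m$th term is the change in mean energy produced by $\cU_{t/N}$ on the preparation $\cU_{mt/N}(\rho)$. All these preparations have the same $W$. By part (a), each term is at most $2W\sin^2(\Delta t/2N)$ in modulus, which proves Eq.~\eqref{eq:chain}. Its right side is at most $W\Delta^2t^2/(2N)$, and this is smaller than $|Q(t)|$ for the stated $N$. Such an $N$ is admissible, because $|Q(t)|\le W\Delta t/2$ gives $N>\Delta t$. \qed

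\section{Proof of Theorem~\ref{thm:iff}}\label{app:iff}

The initial current of a Hamiltonian $K$ is $\Tr\big[\rho\,i[K,H_A]\big]$. Put $X=U^\dagger H_AU$. Taking the adjoint exchanges the $(a,b)$ and $(b,a)$ terms of Eq.~\eqref{eq:K}, so $K_U$ is Hermitian. It commutes with $H_0$, because $X$ and every $\Pi_a$ do. Moreover,
\begin{equation}
i[K_U,H_A]=\sum_{a\ne b}\Pi_aX\Pi_b=X-\cD(X).
\end{equation}
The initial current of $K_U$ is therefore $\Tr[\rho(X-\cD(X))]=Q_U(\rho)-Q_U^{\rm TPM}(\rho)$.

\emph{(i) implies (ii).} Suppose that some $U$ has nonzero coherent heat. Then $K_U$ has a nonzero initial current. By Theorem~\ref{thm:main}(b) with $H_I=K_U$, some $(t,t)$ test has no noncontextual model. That test is contained in $\mathcal S(\rho)$.

\emph{(ii) implies (iii).} The operator $K=i[H_A,\bar\rho]$ is Hermitian and energy conserving. Apply (ii) to $U=e^{-isK}$ and differentiate at $s=0$. The right side has derivative zero, since $\cD(\rho)$ commutes with $H_A$. The left side then gives
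\begin{equation}
0=\Tr\big[\rho\,i[K,H_A]\big]=\Tr\big[\bar\rho\,i[K,H_A]\big]=\Tr\big[K\,i[H_A,\bar\rho]\big]=\Tr K^2 .
\end{equation}
Hence $K=0$.

\emph{(iii) implies (i).} Take the eigenvalues $a$ of $H_A$ as the ontic states, and let the measurement reveal $a$. Set $\mu(a)=\Tr[\Pi_a\rho]$ and $\sigma_a=\Pi_a\rho\Pi_a/\mu(a)$. If $\mu(a)=0$, let $\sigma_a$ be any state supported on the range of $\Pi_a$. For a channel $\Phi$ define
\begin{equation}
\Gamma_\Phi(a'|a)=\Tr[\Pi_{a'}\Phi(\sigma_a)].
\end{equation}
This is a stochastic matrix. It depends only on the channel, it is affine in $\Phi$, and it is the identity matrix for $\Phi=\id$. The model is therefore noncontextual.

It predicts the probabilities $\Tr[\Phi^\dagger(\Pi_{a'})\,\cD(\rho)]$. For $\Phi$ in $\mathcal S(\rho)$, the operator $\Phi^\dagger(\Pi_{a'})$ commutes with $H_0$. Since $\cD$ commutes with the map $\rho\mapsto\bar\rho$, we may replace $\cD(\rho)$ by $\cD(\bar\rho)$, which equals $\bar\rho$ by (iii). We may then replace $\bar\rho$ by $\rho$, and the prediction is the quantum one. \qed

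\section{Proof of Theorem~\ref{thm:class}}\label{app:class}

Suppose that $Y_U$ is additive. Then $\Tr[\rho Y_U]$ depends only on the marginals of $\rho$. For a locally thermal state,
\begin{equation}
Q_U^{\rm TPM}(\rho)=\Tr[(\gamma_A\otimes\gamma_B)Y_U]=Q_U(\gamma_A\otimes\gamma_B)\ge0,
\end{equation}
where we used $\cD(\gamma_A\otimes\gamma_B)=\gamma_A\otimes\gamma_B$ and the Clausius inequality. An anomaly thus implies $Q_U\ne Q_U^{\rm TPM}$, and Theorem~\ref{thm:iff} excludes a noncontextual model.

Conversely, suppose that $Y=Y_U$ is not additive, and let
\begin{equation}
Z=Y-\frac{\Tr_BY}{d_B}\otimes\one-\one\otimes\frac{\Tr_AY}{d_A}+\frac{\Tr Y}{d_Ad_B}\,\one .
\end{equation}
Then $Z$ is Hermitian and nonzero, and both of its partial traces vanish. Hence $Z$ is orthogonal to all additive operators, and $\Tr[ZY]=\Tr Z^2>0$. Since $Y$ commutes with $H_A$, so does $Z$.

Consider $\rho=\gamma_A\otimes\gamma_B-\epsilon Z$, first at equal temperatures, with $\epsilon>0$ small enough that $\rho$ is positive definite. This state is locally thermal and commutes with $H_A$, so $Q_U(\rho)=\Tr[\rho Y]$. The product term is a function of $H_0$ and carries no heat. Therefore $Q_U(\rho)=-\epsilon\Tr Z^2<0$.

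Now increase $\beta_A$ slightly at fixed $\epsilon$. By continuity, $\rho$ remains positive definite and $Q_U(\rho)$ remains negative, so the flow is anomalous. The state still commutes with $H_A$, and Theorem~\ref{thm:iff} provides a noncontextual model. \qed

\section{Proofs of Theorem~\ref{thm:noise} and Proposition~\ref{prop:noise}}\label{app:noise}

\emph{Theorem~\ref{thm:noise}.} Let $\Phi,\Phi^*,\Phi'$ be the implemented channels, and put
\begin{equation}
\Xi=\alpha\Phi+(1-\alpha)\Phi^*-(1-p)\,\id-p\,\Phi',\qquad\varepsilon=\tfrac12\|\Xi\|_\diamond .
\end{equation}
For the ideal channels $\Xi$ vanishes, so $\varepsilon\le(1+p)\delta$. We use the following known fact~\cite[Theorem~3]{Regula}. In finite dimension, a difference $\Xi$ of two channels can be written as $\frac12\|\Xi\|_\diamond(\cN_+-\cN_-)$, with $\cN_\pm$ channels. It gives the exact equivalence
\begin{equation}
\alpha\Phi+(1-\alpha)\Phi^*+\varepsilon\cN_-=(1-p)\,\id+p\,\Phi'+\varepsilon\cN_+ .
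\end{equation}
After division by $1+\varepsilon$ this has the form of Eq.~\eqref{eq:SR}, with $\kappa$ replaced by $\kappa+\varepsilon/\alpha$. For $y=x\le\pi/2$ we have $b_0=2(\sin x)/x\le2$ and $\kappa=1-\cos x\le1$. Hence
\begin{equation}
\varepsilon/\alpha\le(1/\alpha+\kappa)\delta=(b_0+2\kappa)\delta\le4\delta,
\end{equation}
and Theorem~\ref{thm:ineq} gives Eq.~\eqref{eq:noisy}.

Since $0\le H_A\le R$, we have $|\tilde Q-Q(t)|\le\delta R$. With Eq.~\eqref{eq:deriv} and $W\le R$, this gives $|\tilde Q|\ge|j|t-R\Delta^2t^2/4-\delta R$. Equation~\eqref{eq:noisy} implies $|\tilde Q|\le R\Delta^2t^2/2+4\delta R$. It is therefore violated if
\begin{equation}
|j|t-\tfrac34R\Delta^2t^2>5\delta R .
\end{equation}
At $t=2|j|/(3R\Delta^2)$ we have $\Delta t\le1/3$, and the left side equals $j^2/(3R\Delta^2)$. This is Eq.~\eqref{eq:threshold}. \qed

For depolarizing noise one has directly
\begin{equation}
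\alpha\Phi+(1-\alpha)\Phi^*=(1-\delta)(1-p)\,\id+p\,\Phi'+\delta(1-p)\,\cN .
\end{equation}
Here $\kappa$ increases by $\delta(1-p)/\alpha=\delta b_0\le2\delta$, so Eq.~\eqref{eq:noisy} holds with $\cN$ as the only added channel.

\emph{Proposition~\ref{prop:noise}.} We use the Margenau--Hill quasiprobability, as in Ref.~\cite{Levy}, in the form
\begin{equation}
q_\Phi(a',a)=\mathrm{Re}\Tr[\Pi_{a'}\Phi(\Pi_a\rho)].
\end{equation}
It is affine in $\Phi$. Its marginals are $\mu(a)=\Tr[\Pi_a\rho]$ and $\Tr[\Pi_{a'}\Phi(\rho)]$, and $q_{\id}(a',a)=\mu(a)\delta_{aa'}$. If $q_\Phi\ge0$ for all $\Phi$ in the scenario, then $\Gamma_\Phi(a'|a)=q_\Phi(a',a)/\mu(a)$ defines a noncontextual model on the ontic states of Appendix~\ref{app:iff}.

For a unitary $U$, let $V=\Pi_{a'}U\Pi_a$. Since $\cD(\rho)$ commutes with $\Pi_a$, the Cauchy--Schwarz inequality for the Hilbert--Schmidt norm gives
\begin{equation}
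q_{\cU}(a',a)=\Tr[V\cD(\rho)V^\dagger]+\mathrm{Re}\Tr[V\chi U^\dagger\Pi_{a'}]
\ge\nu\|V\|_2^2-\|V\|_2\|\chi\|_2\ge-\frac{\Tr\chi^2}{4\nu}.
\end{equation}
Every $\Pi_a$ has rank at least $d_B$ on the joint space, so $q_{\cN}(a',a)=\mu(a)\Tr[\Pi_{a'}]/(d_Ad_B)\ge\nu d_B/d_A$. Under the stated condition on $\delta$, it follows that $(1-\delta)q_{\cU}+\delta q_{\cN}\ge0$. \qed

\end{document}
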